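\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\At}{\mathbb{A}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\Pot}{\mathcal{P}}
\newcommand{\Bag}{\mathcal{B}}
\newcommand{\op}[1]{\mathsf{#1}}

\title{Quasilinear Partition Refinement\\ for Orbit-Finite Coalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dorsch, Milius, Schr\"oder and Wi\ss mann showed that a finite coalgebra with $n$ states and $m$ edges can be quotiented by behavioural equivalence in time $\CO((m+n)\log n)$ if its type functor is zippable and has a linear-time refinement interface. We remove the restriction to finite systems. Under the same assumptions on the functor, we minimize orbit-finite coalgebras over ordered atoms: infinite systems whose states keep rational numbers in registers and may compare, output and guess such numbers. With $n$ and $m$ now counting orbits, our algorithm runs in time $\CO((m+n)\log n+N\log(m+n+N))$, where $N$ is the total length of the register data in the input. This is quasilinear in the input size for any number of registers, and it is the bound of Dorsch et al.\ when there are none. For deterministic automata with $k$ registers that read one atom at a time, it improves the bound $\CO(3^{5k}kn^3)$ of Venhoek, Moerman and Rot to $\CO(k^2n\log(kn))$.
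\end{abstract}

\section{Introduction}

To \emph{minimize} a system is to merge those of its states that no observation can tell apart. For finite systems with $n$ states and $m$ edges, partition refinement does this in time $\CO((m+n)\log n)$. This was shown for deterministic automata by Hopcroft~\cite{Hop}, for transition systems by Paige and Tarjan~\cite{PT}, and later for Markov chains (see~\cite{VF}). Dorsch, Milius, Schr\"oder and Wi\ss mann~\cite{DMSW} proved the bound once for all these cases. They model a system as a coalgebra for a set functor, and require only that the functor is \emph{zippable} and has a \emph{refinement interface} running in linear time. Subsequent work has treated composite functors~\cite{WDMS} and, at a higher cost, further weight monoids~\cite{WTA} and arbitrary computable functors~\cite{JW}. Within the class of partition refinement algorithms, the bound is optimal~\cite{BBG,GMV}.

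All these results concern finite state sets. A system that stores identifiers, time stamps or priorities has infinitely many states, but often only finitely many up to an order-preserving renaming of the data. Such \emph{orbit-finite} systems are modelled in nominal sets~\cite{BKL}, and the algorithms known for minimizing them are much slower. They follow Moore's method and revisit the whole system in every round. This applies to the coalgebraic procedure for history-dependent automata~\cite{FMP}, to Fujinami's recent work on strong nominal sets~\cite{Fuj}, and to the algorithm of Venhoek, Moerman and Rot~\cite{VMR} for ordered data. The latter minimizes a deterministic automaton with $n$ orbits of states and $n'$ orbits of letters, all of dimension at most $k$, in time $\CO(3^{5k}kn^3n')$. Nominal systems are suggested as a further application in~\cite{WDMS}, without a complexity bound, and Murawski, Ramsay and Tzevelekos~\cite{MRT} ask about bisimilarity over ordered alphabets. One cannot simply draw the data from a finite pool: this is exponential in $k$, and it changes the behaviour, since a finite order is not dense.

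In this paper we extend the theorem of Dorsch et al.\ to orbit-finite coalgebras over ordered data. We make no additional assumption on the functor, and we allow it to be combined with data output and with infinite nondeterministic choice. The new difficulty is that the algorithm has to find out which registers influence the behaviour of a state, and that the answer changes as the partition is refined.

We first give an algorithm on orbits (Section~\ref{sec:alg}). It maintains two partitions, as in~\cite{PT,DMSW}, and has two kinds of steps: one splits off a small block, the other takes one more register into account. These are the two ways of making progress that also bound the number of rounds in~\cite{VMR,Fuj}. We then make the steps incremental (Section~\ref{sec:inc}). Each orbit describes the change in its successor structure by a \emph{message} that does not depend on its irrelevant registers, so that refinement amounts to comparing messages.

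Finally, we show how to compute messages quickly (Section~\ref{sec:eff}). An edge can be revisited once for each register of its target, so we cannot afford to reread its register data on every visit. We avoid this by naming tuples of registers lazily, and by a counting argument: an edge of an infinite choice borders on only logarithmically many irrelevant registers. The resulting run time is $\CO(s\log s)$ for inputs of size $s$ (Theorem~\ref{thm:main}). To our knowledge this is the first quasilinear bound over ordered data, even for deterministic automata. It also covers bisimilarity of nondeterministic, weighted and probabilistic systems with data. On finite systems we recover the bound of~\cite{DMSW} and do not improve it.

\section{Preliminaries}\label{sec:pre}

We measure time on a RAM and read $\log n$ as $\max(1,\log_2 n)$. For an equivalence relation $Q$ on $X$, we write $\kappa_Q\colon X\to X/Q$ for the quotient map. For $S\subseteq C\subseteq X$, the map $\chi_S^C\colon X\to 3=\{0,1,2\}$ sends $S$ to $2$, $C\setminus S$ to $1$, and all other elements to $0$. The sets of subsets and of finite multisets of $X$ are $\Pot X$ and $\Bag X$.

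\paragraph{Coalgebras.}
A \emph{coalgebra} for a set functor $F$ is a map $\xi\colon X\to FX$. A \emph{morphism} to $\zeta\colon Z\to FZ$ is a map $h$ with $Fh\cdot\xi=\zeta\cdot h$. Two states are \emph{behaviourally equivalent}, $x\sim y$, if some morphism identifies them. As usual, we assume that set functors preserve injections. A functor $H$ is \emph{zippable}~\cite{DMSW} if the canonical map $H(Y+Z)\to H(Y+1)\times H(1+Z)$ is always injective. We use this only through the following result.

\begin{proposition}[{\cite[Section~4]{DMSW}}]\label{prop:zip}
Let $H$ be zippable, $Q$ an equivalence relation on $Z$, and $C$ a class of $Q$. Let $Q'$ arise by splitting $C$ into $S$ and $C\setminus S$. Then $t,t'\in HZ$ have the same image under $H\kappa_{Q'}$ iff they have the same images under both $H\kappa_Q$ and $H\chi_S^C$.
\end{proposition}

\begin{definition}[{\cite[Section~5]{DMSW}}]
A \emph{refinement interface} for $H$ has a set $A$ of labels, a set $W$ of weights, and operations $\op{init}\colon H1\times\Bag A\to W$ and $\op{update}\colon\Bag A\times W\to W\times H3\times W$. For each finite set $Y$ it also has maps $\flat\colon HY\to\Bag(A\times Y)$ and $w_C\colon HY\to W$ for $C\subseteq Y$. We call the elements of $\flat(t)$ the \emph{edges} of $t$, and write $\op{lab}_S(t)$ for the multiset of labels of the edges that end in $S$. For $t\in HY$ and $S\subseteq C\subseteq Y$, one requires
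\begin{align*}
\op{init}(H!(t),\op{lab}_Y(t))&=w_Y(t),\\
\op{update}(\op{lab}_S(t),w_C(t))&=\big(w_S(t),\,H\chi_S^C(t),\,w_{C\setminus S}(t)\big).
\end{align*}
\end{definition}

\begin{assumption}\label{ass}
Throughout, $H$ is zippable and has a refinement interface. The operations $\op{init}$ and $\op{update}$ take time $\CO(1+j)$ on $j$ labels, and elements of $H3$ (hence of $H1$) can be compared in a linear order in constant time.
\end{assumption}

These are the hypotheses of the main theorem of~\cite{DMSW}. They hold for the finite powerset, multiset and distribution functors, for weights in an abelian group, and for polynomial functors of bounded arity. They are preserved by finite coproducts, where one tags labels and weights with the summand.

\begin{lemma}\label{lem:noedge}
Let $t\in HY$ and $S\subseteq C\subseteq D\subseteq Y$.
\begin{enumerate}
\item If no edge of $t$ ends in $S$, then $H\chi_S^C(t)=H\chi_\emptyset^C(t)$ and $w_{C\setminus S}(t)=w_C(t)$.
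\item If no edge of $t$ ends in $D\setminus S$, then $H\chi_S^C(t)=H\chi_D^D(t)$.
\end{enumerate}
\end{lemma}

\paragraph{Nominal sets.}
The \emph{atoms} are $\At=\mathbb{Q}$, and $G$ is the group of monotone bijections of $\At$. A finite set of atoms \emph{supports} an element $x$ of a $G$-set if every $g\in G$ that fixes these atoms also fixes $x$. A $G$-set is \emph{nominal} if all its elements have finite supports, and \emph{orbit-finite} if it has finitely many orbits. A map is \emph{equivariant} if it commutes with the action. We use two standard facts~\cite{BKL,VMR}. Every finitely supported element has a \emph{least support}, and every orbit of a nominal set is isomorphic to the set $\At^{(d)}$ of strictly increasing $d$-tuples, for a number $d$ called its \emph{dimension}.

An \emph{order type} is an orbit of tuples of distinct atoms. A tuple $\bar r\in\At^{(d)}$ divides $\At$ into \emph{positions} $0,\dots,2d$. Position $2i-1$ is $\{r_i\}$, and position $2i$ is the open interval $(r_i,r_{i+1})$, where $r_0=-\infty$ and $r_{d+1}=\infty$. The \emph{$\bar r$-cells} of an order type are its orbits under the stabilizer of $\bar r$. A cell is determined by its \emph{word}, which records the position of each entry. A function on an order type with values in a set without atoms is supported by $\bar r$ iff it is constant on $\bar r$-cells. Cells depend only on the set of atoms in $\bar r$, so we also speak of $R$-cells for unsorted tuples $R$.

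\paragraph{Orbit-finite coalgebras.}
We consider equivariant coalgebras $\xi\colon X\to FX$ on orbit-finite nominal sets $X$, for the functor
\[ FX=\At+HX+\Pot X . \]
They are given as follows. Composite system types reduce to this form by adding intermediate states (Example~\ref{ex:inst}).

\begin{definition}\label{def:pres}
A \emph{presentation} has a finite set $L$ of \emph{locations}. Each location $q$ has \emph{registers} $1,\dots,d(q)$, and $X=\{(q,\bar r)\mid q\in L,\ \bar r\in\At^{(d(q))}\}$.

A \emph{link} from $q$ is a pair $(q',\rho)$, where $q'\in L$ and $\rho\colon\{1,\dots,d(q')\}\to\{0,\dots,2d(q)\}$ is monotone and takes each odd value at most once. In the state $(q,\bar r)$, it denotes the set of all states $(q',\bar a)$ with $a_j$ in position $\rho(j)$ for all $j$. The links with only odd values denote single states. They form a finite set $Y_q$ with an injection $\iota_{\bar r}\colon Y_q\to X$. Every location is of one of three kinds.
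\begin{enumerate}
\item An \emph{output} location has a distinguished register $i$, and $\xi(q,\bar r)=r_i$.
\item A \emph{branching} location has an element $t_q\in HY_q$, and $\xi(q,\bar r)=H\iota_{\bar r}(t_q)$. The input contains $H!(t_q)$ and the edges of $t_q$, which are labelled links.
\item A \emph{guessing} location has a set of links, also called its edges, and $\xi(q,\bar r)$ is the union of the sets they denote.
\end{enumerate}
We write $n=|L|$, $m$ for the number of edges, $k=\max_q d(q)$, and $d(e)=d(q')$ for an edge $e$ with target $q'$. The length of the register data is $N=\sum_q d(q)+\sum_e d(e)$, and the size of the presentation is $s=n+m+N$.
\end{definition}

\begin{remark}\label{rem:pres}
If $H$ is finitary, then every equivariant $F$-coalgebra on an orbit-finite nominal set has a presentation. The sets $Y_q$ are never listed. If $k=0$ and all locations are branching, then a presentation is precisely an encoded finite $H$-coalgebra in the sense of~\cite{DMSW}.
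\end{remark}

\section{An Algorithm for Behavioural Equivalence on Orbits}\label{sec:alg}

A partition of the locations does not suffice to describe an equivariant partition of the states. We also have to say which registers are compared.

\begin{definition}
A \emph{register partition} consists of a partition of $L$ into \emph{blocks} and, for every location $q$, a list $\lambda_q$ of distinct registers of $q$. All lists in one block must have the same length and be ordered in the same way. The state $x=(q,\bar r)$ \emph{shows} the tuple $R(x)=(r_{\lambda_q(1)},r_{\lambda_q(2)},\dots)$. Two states are equivalent if their locations lie in the same block and they show the same tuple.
\end{definition}

The classes are thus pairs $(B,\bar a)$ of a block $B$ and a tuple $\bar a$ in the order type of $B$, and the blocks are the orbits of the quotient. We identify a register partition with its equivalence relation.

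The algorithm maintains two register partitions $P\subseteq Q$. The notations $\lambda_q$ and $R(x)$ will always refer to $P$, and we call the registers in $\lambda_q$ \emph{listed}. Every block $C$ of $Q$ is a union of blocks of $P$ and has a \emph{length} $\ell(C)$. The $Q$-list of $q\in C$ is the prefix of $\lambda_q$ of that length.

\begin{algorithm}\label{alg}
Initially, $Q$ has one block, of length $0$, and $P=\ker(F!\cdot\xi)$. Explicitly, the output locations form one block of $P$ and list their distinguished registers. The other lists are empty. Branching locations are grouped by $H!(t_q)$, and guessing locations by whether they have an edge.

As long as possible, choose a block $C$ of $Q$ and perform one of the following steps.
\begin{description}
\item[Split step.] If $C$ contains several blocks of $P$, take one of them, $S$, with $2|S|\le|C|$. Replace $C$ by the two blocks $S$ and $C\setminus S$, both of length $\ell(C)$.
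\item[Reveal step.] If $C$ is a block of $P$ whose lists are longer than $\ell(C)$, increase $\ell(C)$ by one.
\end{description}
After each step, restore the equation $P=\ker(F\kappa_Q\cdot\xi)$. When no step applies, return $P$.
\end{algorithm}

We show in Proposition~\ref{prop:msg} that $P$ can always be restored by splitting its blocks and appending registers to its lists. Hence the algorithm is well defined.

\begin{lemma}\label{lem:count}
A location $q$ belongs to $S$ in at most $\log n$ split steps, and to $C$ in at most $d(q)$ reveal steps.
\end{lemma}

\begin{theorem}[Correctness]\label{thm:correct}
Algorithm~\ref{alg} terminates and returns behavioural equivalence.
\end{theorem}

The output describes the simple quotient completely. It has one orbit for each block, and the listed registers of a state are exactly those that its behaviour depends on.

\section{Incremental Partition Refinement}\label{sec:inc}

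Fix a step that acts on the block $C$ and turns $Q$ into $Q'$. Put $\sigma=F\kappa_Q\cdot\xi$ and $\sigma'=F\kappa_{Q'}\cdot\xi$. We know $P=\ker\sigma$ and want to find $\ker\sigma'$.

The step affects infinitely many classes at once, and a reveal step may divide each of them into infinitely many parts. To apply Proposition~\ref{prop:zip}, we use the order on atoms to arrange these divisions into binary cuts in an equivariant way.

\begin{definition}
The \emph{cuts} of the step are the following pairs $S_u\subseteq C_u\subseteq X$, where $u$ ranges over an order type $O$.
\begin{enumerate}
\item In a split step, $O$ is the order type of $C$. The set $C_u$ is the $Q$-class $(C,u)$, and $S_u$ is the $Q'$-class $(S,u)$.
\item In a reveal step, $O$ is the new order type of $C$. For $u=\bar ab\in O$, the set $S_u$ is the $Q'$-class $(C,u)$, and $C_u$ is the union of all $S_{\bar ab'}$ with $\bar ab'\in O$ and $b'\ge b$.
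\end{enumerate}
\end{definition}

\begin{definition}
The \emph{change} of a state $x$ is the following partial function $\Delta_x$ on $O$.
\begin{enumerate}
\item If $x$ is an output state, then $\Delta_x$ is nowhere defined.
\item If $x$ is branching, then $\Delta_x(u)=H\chi_{S_u}^{C_u}(\xi x)$, provided that this differs from $H\chi_\emptyset^{C_u}(\xi x)$. Otherwise $\Delta_x(u)$ is undefined.
\item If $x$ is guessing, then $\Delta_x(u)$ is defined iff $\xi x$ meets $S_u$. Its value is $2$ if the step is a split step and $\xi x$ does not meet $C_u\setminus S_u$. Otherwise its value is $1$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:change}
For all states $x,y$, we have $\sigma'(x)=\sigma'(y)$ iff $\sigma(x)=\sigma(y)$ and $\Delta_x=\Delta_y$.
\end{proposition}

The map $x\mapsto\Delta_x$ is equivariant, so the least support of $\Delta_x$ consists of atoms stored in $x$. It need not contain all the atoms that the affected edges mention.

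\begin{example}
\begin{enumerate}
\item Let $H=\mathbb{Z}^{(-)}$, and let $(q,\bar r)$ have weight $1$ to $(p,\bar r)$ and weight $-1$ to $(p',\bar r)$. As long as these two successors are $Q$-equivalent, the weights cancel and $q$ lists no register. When $p$ and $p'$ are separated, all registers in their $Q$-lists become relevant to $q$ at once.
\item Let $(q,r_1,r_2)$ be guessing, with three edges. They lead to the states $(p,a)$ with $r_1<a<r_2$, to $(p',r_2)$, and to the states $(p,a)$ with $a>r_2$. Suppose that $p$ and $p'$ form a block $C$ of length $1$. The classes reached are the $(C,a)$ with $a>r_1$, so $r_2$ is irrelevant although every edge mentions it. It becomes relevant if $p'$ is split off.
\end{enumerate}
\end{example}

We therefore list only the registers that the change depends on, and express the change in terms of the list.

\begin{definition}\label{def:msg}
Let $x=(q,\bar r)$. The \emph{new registers} of $q$ are the unlisted $i$ such that $r_i$ is in the least support of $\Delta_x$. Append them to $\lambda_q$ in increasing order, and let $R'(x)$ be the tuple that $x$ now shows. Then $\Delta_x$ is constant on $R'(x)$-cells.

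The \emph{name} of an $R'(x)$-cell has one letter for each entry of its tuples. The letter is $2h-1$ if the entry equals the $h$-th atom of $R'(x)$. It is $2h$ if the entry is not in $R'(x)$ and the largest atom of $R'(x)$ below it is the $h$-th one, with $h=0$ if there is none. The \emph{message} of $q$ consists of the following \emph{items}, each made up of a key and a value.
\begin{enumerate}
\item For each index $j$ appended to $\lambda_q$, there is an \emph{order item} $j\mapsto h$. Here $\lambda_q(h)$ is the largest of $\lambda_q(1),\dots,\lambda_q(j-1)$ below $\lambda_q(j)$, and $h=0$ if there is none.
\item For each $R'(x)$-cell on which $\Delta_x$ is defined, there is a \emph{cell item} that maps the name of the cell to the value of $\Delta_x$ on it.
\end{enumerate}
By equivariance, the new registers and the message do not depend on $\bar r$.
\end{definition}

\begin{proposition}\label{prop:msg}
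Appending the new registers and splitting every block of $P$ according to the messages yields a register partition that represents $\ker\sigma'$.
\end{proposition}

\section{Efficient Calculation of Messages}\label{sec:eff}

Let $e$ be an edge of $q$ with link $(q',\rho)$, and let $q'$ lie in the $Q$-block $B$. The \emph{word of $e$} is
\[ c(e)=\rho(\lambda_{q'}(1))\cdots\rho(\lambda_{q'}(\ell(B))). \]
From a state $(q,\bar r)$, the edge reaches exactly the classes $(B,\bar a)$ with $\bar a$ in the $\bar r$-cell with word $c(e)$. We do not store words, as each letter can be looked up in constant time. A \emph{group} is a maximal set of edges with the same source, the same target block in $Q$, and the same word.

A step \emph{touches} the edges into $S$ if it is a split step, and the edges into $C$ if it is a reveal step. By Lemma~\ref{lem:count}, an edge $e$ is touched in up to $d(e)$ reveal steps. Reading its word each time would thus take quadratic time. The next two lemmas let us avoid this.

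The first lemma names the cells of $R'(x)$ without constructing them. The \emph{anchor} of a position $z$ is $\lceil z/2\rceil$, the register at its lower end. A word is \emph{anchored} if all its nonzero anchors are listed. Its \emph{translation} replaces the letters $2i-1$ and $2i$ by $2h-1$ and $2h$, where $\lambda_q(h)=i$, and keeps the letter $0$. Since lists only grow at the end, a translation never has to be revised.

\begin{lemma}\label{lem:anchor}
Let $x=(q,\bar r)$, and suppose that the new registers have been appended. Every $R'(x)$-cell contains exactly one $\bar r$-cell with an anchored word, and its name is the translation of that word.
\end{lemma}

The second lemma finds the new registers of guessing locations. For a register $i$ and a word $c$, let $p_i(c)$ be the number of letters of $c$ in $\{2i-2,2i-1,2i\}$. We say that $i$ is \emph{adjacent} to $c$ if $p_i(c)>0$. Two cells of an order type lie on the same \emph{$i$-line} if their words agree once these three letters are identified.

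\begin{lemma}\label{lem:line}
\begin{enumerate}
\item The $i$-line through a cell with word $c$ has $2p_i(c)+1$ cells. The atom $r_i$ is in the least support of $\Delta_{(q,\bar r)}$ iff this partial function is not constant on some $i$-line, where ``undefined'' counts as a value.
\item Suppose that $P=\ker(F\kappa_Q\cdot\xi)$, and let $e$ be an edge of a guessing location. Then at most $\min(2d(e),\,2\log_3 m)$ unlisted registers are adjacent to $c(e)$.
\end{enumerate}
\end{lemma}

The implementation keeps the blocks as doubly linked lists, and the incoming edges of every location in a list. A location stores $\lambda_q$, its inverse, and a search tree of its listed registers. A global trie, with search trees of children, represents names by nodes. Every edge points to a record for its group, which stores the size of the group and the following data.

\begin{definition}[Invariants]\label{def:inv}
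\begin{enumerate}
\item Every group has a \emph{translated prefix}. This is an anchored prefix of its word, stored as its length and the trie node of its translation.
\item A group of a branching location $q$ leads from $(q,\bar r)$ to a single $Q$-class $D$. It stores the weight $w_{\iota_{\bar r}^{-1}[D]}(t_q)$.
\item A group of a guessing location, with word $c$, has a \emph{line list}. For every unlisted register $i$ adjacent to $c$, this list has a pointer to a \emph{line record} holding $i$ and $p_i(c)$. Two groups with the same source and target block share their record for $i$ iff they lie on the same $i$-line. The list may contain obsolete pointers for registers that have since been listed.
\end{enumerate}
\end{definition}

Initially, all edges of a location form one group with the empty word. Its weight is obtained from $\op{init}$, or its line list is empty.

\begin{algorithm}[Restoring $P$ after a step]\label{alg:step}
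\leavevmode
\begin{enumerate}
\item \emph{Regroup.} In a split step, move the touched edges of each group to a new group. In a reveal step, divide each touched group according to the new last letter, and sort the resulting new groups by that letter. New groups inherit the translated prefix. For guessing locations, derive their line lists from the old ones.
\item \emph{Compute values.} For each touched group of a branching location, let $w$ be its weight and go through its new groups in order. For a new group with label multiset $\alpha$, compute
\[ (w',v,w'')=\op{update}(\alpha,w)\quad\text{and}\quad(\_\,,v_\emptyset,\_)=\op{update}(\emptyset,w). \]
Give the new group the weight $w'$, give it the value $v$ if $v\ne v_\emptyset$, and continue with $w:=w''$. What remains of the old group receives the final $w$.

A new group of a guessing location gets the value $2$ if the step is a split step and the old group is now empty. Otherwise it gets the value $1$.
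\item \emph{List the new registers.} For a branching location, these are the unlisted anchors in the words of new groups that have a value. To find them, read only the letters after the translated prefix.

For a guessing location, count the new groups of each value at each line record $(i,p)$. An unlisted $i$ is new iff one of its counts lies strictly between $0$ and $2p+1$.

Append the new registers and produce the order items. Then delete all obsolete pointers from the line lists of new groups.
\item \emph{Name the cells.} For each new group with a value, extend the translated prefix as far as possible. If it covers the whole word, produce the cell item with this trie node as key.
\item \emph{Split $P$.} Collect the items by key, and treat the keys one at a time, order items first. For each key, remove the locations that have an item with this key from their current blocks, and group them by former block and value.
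\end{enumerate}
\end{algorithm}

\begin{lemma}\label{lem:stepcorrect}
Algorithm~\ref{alg:step} performs the update of Proposition~\ref{prop:msg} and preserves the invariants.
\end{lemma}

Grouping by values in $H3$ requires sorting, which we cannot afford on every touch. As in~\cite{VF,DMSW}, it suffices to sort the values of those groups that have actually been divided.

\begin{lemma}\label{lem:sort}
Over the whole run, Phase~5 takes time $\CO(m\log n)$ plus constant time per item.
\end{lemma}

\begin{lemma}\label{lem:time}
The remaining work takes total time
\[ \CO\big((m+n+N)\log n+N\log(k+2)+N\min(k,\log m)\big), \]
and this also bounds the number of items.
\end{lemma}

Combining Theorem~\ref{thm:correct} with Lemmas~\ref{lem:stepcorrect}--\ref{lem:time}, we obtain our main result.

\begin{theorem}\label{thm:main}
Under Assumption~\ref{ass}, behavioural equivalence on an orbit-finite coalgebra for $\At+H+\Pot$, given by a presentation of size $s=n+m+N$, can be computed deterministically in time
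\[ \CO\big((m+n)\log n+N\log s\big)\subseteq\CO(s\log s). \]
The implicit constant does not depend on the number $k$ of registers. For every fixed $k$, the time is $\CO((m+n)\log n)$.
\end{theorem}

\begin{example}\label{ex:inst}
\begin{enumerate}
\item For $k=0$ we recover the main theorem of~\cite{DMSW}.

\item Consider a nondeterministic nominal automaton~\cite{BKL}, possibly with guessing. Suppose that its states and letters have $n_0$ orbits in total, of dimension at most $k\ge1$, and that its transition relation is given by a list of $T$ orbits. Let $H$ be the polynomial functor with one binary and countably many unary symbols. We represent
\begin{itemize}
\item a letter by a unary symbol that names its orbit, applied to the set of its atoms;
\item a pair of a letter and a successor state by the binary symbol, with one location for each orbit of transitions;
\item a state by a unary symbol that says whether it is final, applied to the set of its pairs.
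\end{itemize}
The sets are guessing states, and the atoms are output states. Letters are behaviourally equivalent only if they are equal, so $\sim$ restricts to bisimilarity on the original states. The presentation has size $s=\CO(k(n_0+T))$, and bisimilarity is computed in time $\CO(s\log s)$.

\item On deterministic automata, bisimilarity is language equivalence. With $n$ orbits of states and alphabet $\At$, there are $T\le(2k+1)n$ orbits of transitions. The time is then $\CO(k^2n\log(kn))$, compared with $\CO(3^{5k}kn^3)$ in~\cite{VMR}.

\item Replacing successor states in item~2 by finite distributions gives Segala systems over infinite alphabets. Replacing them by finitely supported maps into an abelian group gives weighted systems with data. Both take time $\CO(s\log s)$, as we only have to add the corresponding summand to $H$.

\item Suppose that atoms can only be compared for equality, and that registers hold distinct atoms in any order. Such a system is also equivariant under $G$. A location splits into at most $k!$ ordered locations and an edge into at most $(2k)!$ edges, while $\sim$ is unchanged. So for fixed $k$ the time is again $\CO((m+n)\log n)$.
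\end{enumerate}
\end{example}

\section{Conclusions and Future Work}

The hypotheses that give quasilinear minimization of finite coalgebras also give it for orbit-finite coalgebras over ordered atoms, with any number of registers and with infinite nondeterminism. As a function of the input size, the bound matches the lower bounds for partition refinement that hold already without registers~\cite{BBG,GMV}. We do not know whether the term $N\log s$ can be reduced to $N$.

Our input lists orbits explicitly. Register automata with guards and unsorted registers can be exponentially more succinct, and the bound does not apply to their size. Over equality atoms our dependence on $k$ is factorial. A polynomial dependence would be a major advance there, since minimization is at least as hard as graph isomorphism~\cite{BFGT}. We leave open which other structures of atoms admit quasilinear minimization.

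\appendix
\section{Omitted Details and Proofs}

\subsection*{Details for Section~\ref{sec:pre}}

\begin{proof}[Proof of Lemma~\ref{lem:noedge}]
1. We have $\op{lab}_S(t)=\op{lab}_\emptyset(t)$. So the equations for $\op{update}$ at $S\subseteq C$ and at $\emptyset\subseteq C$ have the same left-hand side. Compare the second and third components on the right.

2. No edge ends in $D\setminus C$, so $w_C(t)=w_D(t)$ by item~1. Moreover, $\op{lab}_S(t)=\op{lab}_D(t)$. So the equations at $S\subseteq C$ and at $D\subseteq D$ have the same left-hand side.
\end{proof}

\begin{proof}[Details for Remark~\ref{rem:pres}]
Identify each orbit with $\{q\}\times\At^{(d(q))}$, and fix a state $x=(q,\bar r)$. By equivariance, $\xi x$ determines $\xi$ on the whole orbit and is supported by $\bar r$. If $\xi x$ is an atom, it is therefore some $r_i$. If it is a subset of $X$, it is a union of orbits of the stabilizer of $\bar r$, and these orbits are the sets denoted by links.

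Now let $\xi x\in HX$. The set $Z_0=\iota_{\bar r}[Y_q]$ consists of all states supported by $\bar r$, and contains $x$. As $H$ is finitary, $\xi x\in HZ$ for some finite $Z\supseteq Z_0$. Choose $g\in G$ that fixes $\bar r$ and maps every other atom occurring in $Z$ to an atom not occurring in $Z$. Then $\xi x\in HZ\cap H(gZ)$ and $Z\cap gZ=Z_0$. Set functors preserve nonempty binary intersections~\cite{Trn}, so $\xi x\in HZ_0$.
\end{proof}

\subsection*{Details for Section~\ref{sec:alg}}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
The $Q$-block of $q$ never grows, and it shrinks by at least half whenever $q\in S$. Its length never decreases, is at most $d(q)$, and increases in each reveal step on it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:correct}]
Termination follows from Lemma~\ref{lem:count}. Each step turns $Q$ into a relation $Q'$ with $P\subseteq Q'\subseteq Q$, and the restored $P$ is contained in the old one. So $P\subseteq Q$ holds throughout.

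Let $h\colon(X,\xi)\to(Z,\zeta)$ be a morphism. If $\ker h\subseteq Q$, then $\kappa_Q=f\cdot h$ for some map $f$. Hence $F\kappa_Q\cdot\xi=Ff\cdot\zeta\cdot h$, which gives $\ker h\subseteq P\subseteq Q'$. The initial $Q$ is the total relation, so by induction ${\sim}\subseteq Q$ at all times.

When no step applies, $Q=P=\ker(F\kappa_Q\cdot\xi)$. Thus $F\kappa_Q\cdot\xi$ factors through $\kappa_Q$. This makes $\kappa_Q$ a coalgebra morphism, so $Q\subseteq{\sim}$.
\end{proof}

\subsection*{Details for Section~\ref{sec:inc}}

\begin{proof}[Proof of Proposition~\ref{prop:change}]
The map $\kappa_Q$ factors through $\kappa_{Q'}$, and all sets $S_u$ and $C_u$ are unions of $Q'$-classes. So $\sigma'(x)$ determines both $\sigma(x)$ and $\Delta_x$.

Conversely, suppose that $\sigma(x)=\sigma(y)$ and $\Delta_x=\Delta_y$. Then $x$ and $y$ are of the same kind. For output states there is nothing to show.

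For a guessing state, $\sigma'(x)$ is the set of $Q'$-classes that $\xi x$ meets. The class $S_u$ is met iff $\Delta_x(u)$ is defined. In a split step, the class $C_u\setminus S_u$ is met iff $C_u$ is met and $\Delta_x(u)$ is not $2$. All other $Q'$-classes are $Q$-classes. Hence $\sigma'(x)=\sigma'(y)$.

For branching states, choose a finite nonempty $Z\subseteq X$ such that $\xi x$ and $\xi y$ are the images of elements $t,t'\in HZ$. We restrict all relations and sets to $Z$. Since $H$ preserves injections, $t$ and $t'$ have the same image under $H\kappa_Q$.

Only finitely many $S_u$ meet $Z$. Starting from $Q$, split these sets off one at a time, in lexicographic order of $u$. This produces $Q'$. Moreover, when it is the turn of $u$, the set $C_u$ is a class of the current relation $E$. In a split step this is clear. In a reveal step with $u=\bar ab$, exactly the sets $S_{\bar ab'}$ with $b'<b$ have been removed from the class $(C,\bar a)$.

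Assume inductively that $t$ and $t'$ agree under $H\kappa_E$. Since $\chi_\emptyset^{C_u}$ factors through $\kappa_E$, they agree under $H\chi_\emptyset^{C_u}$. They then also agree under $H\chi_{S_u}^{C_u}$: both images equal $\Delta_x(u)=\Delta_y(u)$ if this is defined, and both equal the common image under $H\chi_\emptyset^{C_u}$ otherwise. By Proposition~\ref{prop:zip}, $t$ and $t'$ agree under the next relation. In the end they agree under $H\kappa_{Q'}$, so $\sigma'(x)=\sigma'(y)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:msg}]
The old order type and the order items determine the new order type. So the result is a register partition.

Suppose that $\sigma'(x)=\sigma'(y)$. By Proposition~\ref{prop:change}, $x$ and $y$ lie in the same old block, $R(x)=R(y)$, and $\Delta_x=\Delta_y$. Therefore the same atoms are appended in the same order, and $R'(x)=R'(y)$. The message is determined by the old tuple, the new tuple and the change, so the two messages are equal.

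Conversely, suppose that $x$ and $y$ lie in the same new block and $R'(x)=R'(y)$. Then they lie in the same old block and $R(x)=R(y)$, so $\sigma(x)=\sigma(y)$. The cell items and the tuple $R'(x)$ determine $\Delta_x$, so $\Delta_x=\Delta_y$. Proposition~\ref{prop:change} gives $\sigma'(x)=\sigma'(y)$.
\end{proof}

\subsection*{Details for Section~\ref{sec:eff}}

\begin{proof}[Proof of Lemma~\ref{lem:anchor}]
Fix an $R'(x)$-cell. An entry that equals an atom of $R'(x)$ has the same position in all $\bar r$-cells inside it, and the anchor of that position is listed.

Every other entry is confined to an open interval between consecutive elements of $R'(x)\cup\{\pm\infty\}$. Among the positions inside this interval, only the lowest has an anchor that is listed or $0$. This position is itself an open interval, so it can hold all the entries concerned, in the required order. Thus there is exactly one anchored word. Its anchors are the atoms used in the name of the $R'(x)$-cell.
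\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:line}]
1. The unions of $i$-lines, taken one line at a time, are the cells for the tuple $\bar r$ with $r_i$ removed. In such a cell, $p=p_i(c)$ entries lie between $r_{i-1}$ and $r_{i+1}$. The atom $r_i$ either equals one of them or lies in one of the $p+1$ intervals they leave. This gives $2p+1$ cells. Finally, $r_i$ is outside the least support iff $\bar r$ without $r_i$ is a support, that is, iff the change is constant on all $i$-lines.

2. A letter makes at most two registers adjacent, which gives the bound $2d(e)$.

For the other bound, let $x=(q,\bar r)$ be a state at the source of $e$, and let $B$ be the $Q$-block of its target. If $g\in G$ fixes $R(x)$, then $gx$ and $x$ are $P$-equivalent. So $g$ fixes $F\kappa_Q(\xi x)$. Hence the set of all $\bar a$ such that $\xi x$ meets the class $(B,\bar a)$ is a union of $R(x)$-cells. Let $K$ be the $R(x)$-cell that contains the cell of $e$. It follows that every $\bar r$-cell inside $K$ is the cell of some edge of $q$. So $K$ contains at most $m$ such cells.

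Suppose that $j$ unlisted registers are adjacent to $c(e)$. At least $j/2$ of them have the same parity, and for these the sets $\{2i-2,2i-1,2i\}$ are pairwise disjoint. We can therefore move along their lines independently, with at least three choices each, and we stay inside $K$. Hence $3^{j/2}\le m$.
\end{proof}

\paragraph{Bucketing.}
We repeatedly group a list of objects by keys. Each key is a tuple of constant length whose components are pointers to records or integers at most $2k+2$. This takes time linear in the list, using a scratch field in each record and reusable arrays of size $\CO(k+1)$; it is multiset discrimination in the sense of~\cite{CP}.

\paragraph{Line lists in Phase~1.}
In a split step, words do not change. A new group copies the line list of its old group, which preserves the third invariant.

In a reveal step, let the new group $\gamma'$ arise from $\gamma$ with the new letter $z$. An unlisted register $i$ is adjacent to the new word iff it occurs in the line list of $\gamma$ or $z\in\{2i-2,2i-1,2i\}$. The second case adds at most two registers. For each such $i$, form the triple $(i,\omega,z')$, where
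\begin{itemize}
\item $\omega$ is the line record of $\gamma$ for $i$ if there is one, and $\gamma$ itself otherwise;
\item $z'=2i$ if $z\in\{2i-2,2i-1,2i\}$, and $z'=z$ otherwise.
\end{itemize}
If $i$ is not adjacent to the old word, then the old $i$-line consists of the cell of $\gamma$ alone. So in both cases, $\omega$ identifies the old $i$-line. Two new groups of the same source therefore lie on the same $i$-line iff their triples for $i$ are equal. We bucket the triples and create one fresh record per bucket. Its count $p$ is the old count, plus one if $z\in\{2i-2,2i-1,2i\}$. Old records are not modified, so groups for other target blocks that share them are unaffected.

In both kinds of step, the time per new group is linear in the length of the old line list, plus a constant.

\begin{proof}[Proof of Lemma~\ref{lem:stepcorrect}]
Fix $x=(q,\bar r)$. After Phase~1, the new groups of $q$ correspond bijectively to the $\bar r$-cells of $O$ consisting of tuples $u$ such that an edge of $q$ reaches $S_u$.

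\emph{Branching locations.} We identify subsets of $X$ with their preimages in $Y_q$. Each new group corresponds to a single tuple $u$. By Lemma~\ref{lem:noedge}, $\Delta_x$ is undefined at all other tuples. In particular, $q$ has an empty message if none of its edges is touched.

We claim that $w=w_{C_u}(t_q)$ when Phase~2 reaches the group for $u$. In a split step, this is the second invariant. In a reveal step, $w$ is either the weight of the old class or the weight of $C_{u'}\setminus S_{u'}$ for the preceding new group $u'$. In both cases the set in question contains $C_u$, and no edge ends in the difference. So the claim follows from Lemma~\ref{lem:noedge}.

The equation for $\op{update}$ now shows that the values are those of $\Delta_x$, and that the new weights are correct. The weights of untouched groups remain correct by Lemma~\ref{lem:noedge}. The domain of $\Delta_x$ is a finite set of tuples, so its least support consists of all atoms in these tuples. Registers in a translated prefix are listed already. Hence Phase~3 finds exactly the new registers.

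\emph{Guessing locations.} The domain of $\Delta_x$ is the union of the cells of the new groups. In a split step, $\xi x$ meets $C_u\setminus S_u$ iff the old group for the cell of $u$ still has an edge. So Phase~2 computes $\Delta_x$. An $i$-line with $p=0$ has only one cell. On a line with $p>0$, the change is non-constant iff one of the values $1$ and $2$ is taken on at least one but fewer than $2p+1$ cells. By Lemma~\ref{lem:line} and the third invariant, Phase~3 finds exactly the new registers.

\emph{Both kinds.} The change is constant on $R'(x)$-cells. By Lemma~\ref{lem:anchor}, Phase~4 thus produces exactly the cell items. After Phase~5, two locations of an old block are still together iff, for every key, they both have no item or have items with the same value. This means that their messages are equal.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sort}]
Collecting items by key and block, and moving locations between blocks, takes constant time per item. Integer values are grouped by bucketing. It remains to treat values in $H3$.

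Call a cell item \emph{whole} if its new group contains all edges of the old group, and \emph{partial} otherwise. We claim that whole items with the same key, belonging to locations $q$ and $q'$ in the same current block, have the same value.

The order items have been processed first, so the new lists of $q$ and $q'$ have the same order type. We can thus pick states $x$ at $q$ and $y$ at $q'$ with $R'(x)=R'(y)$. Then $\sigma(x)=\sigma(y)$, and the key names the same tuple $u$ for both. Let $D$ be the $Q$-class containing $C_u$. Since the items are whole, no edge of $x$ or $y$ ends in $D\setminus S_u$. By Lemma~\ref{lem:noedge}, their values are $H\chi_D^D(\xi x)$ and $H\chi_D^D(\xi y)$. These are equal, because $\chi_D^D$ factors through $\kappa_Q$. This proves the claim.

For each key and block, it therefore suffices to sort the partial items together with one whole item. A location has at most one item per key, so this costs $\CO(\log n)$ per partial item. Partial items arise only when a group is divided into $j\ge2$ nonempty parts. Such a division yields at most $j\le2(j-1)$ items and increases the number of nonempty groups by $j-1$. Groups are never merged, and there are at most $m$ of them. So there are at most $2m$ partial items in the whole run.
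\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:time}]
\emph{Initialization and choice of steps.} Initialization takes time $\CO(s+n\log n)$. Every block of $Q$ keeps a list of its $P$-blocks, and a worklist holds the blocks of $Q$ to which a step applies. For a split step we take the smaller of the first two $P$-blocks. The worklist is updated in constant time per step and per touched edge. By Lemma~\ref{lem:count}, enumerating the sets $S$ of all split steps and the sets $C$ of all reveal steps takes time $\CO(n\log n+N)$.

\emph{Touches.} By the same lemma, an edge $e$ is touched in at most $\log n$ split steps and at most $d(e)$ reveal steps. There are thus at most $m\log n+N$ touches. The calls to $\op{update}$ and the bucketing take constant time per touch. In a reveal step, an old group yields at most $2k+1$ new groups, so sorting them costs $\CO(\log(k+2))$ per touch. This contributes $\CO(N\log(k+2))$.

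\emph{Line lists.} Phase~3 removes all obsolete pointers from a group in the step that creates it, and its line list does not grow afterwards. By Lemma~\ref{lem:line}, the list of the group of $e$ thus has at most $\min(2d(e),2\log_3m)$ elements between steps. Up to a constant factor and an additive constant, this bounds the work on line lists for each touch of $e$. Split steps therefore contribute
\[ \textstyle\CO\big(\sum_e(1+d(e))\log n\big)\subseteq\CO((m+N)\log n), \]
and reveal steps contribute $\CO(N(1+\min(k,\log m)))$.

\emph{Translated prefixes.} Extending the prefix of a group by one letter takes one trie operation, in time $\CO(\log(k+2))$. It lengthens the prefix of every edge in the group. New groups inherit their prefixes, and the prefix of $e$ never has more than $d(e)$ letters. So there are at most $N$ extensions in total. In addition, there is at most one failed attempt per new group, which takes constant time. Every letter that Phase~3 reads at a branching location is translated in Phase~4 of the same step, so this reading is covered as well.

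\emph{New registers.} Each register of each location is appended at most once. Sorting it among the new registers and finding its predecessor in the search tree takes time $\CO(\log(k+2))$. This contributes $\CO(N\log(k+2))$.

Finally, there is at most one cell item per touch and at most one order item per register. Adding up gives the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The algorithm is correct by Theorem~\ref{thm:correct}, Proposition~\ref{prop:msg} and Lemma~\ref{lem:stepcorrect}. By Lemmas~\ref{lem:sort} and~\ref{lem:time}, its run time is the bound in Lemma~\ref{lem:time}. Since $n,m,k\le s$, this is $\CO((m+n)\log n+N\log s)$. For fixed $k$ we have $N\le k(m+n)$, and the same bound is $\CO((m+n)\log n)$.
\end{proof}

\end{document}
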